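\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb}
\usepackage{geometry}

\title{Electrical conductivity of a discretized two-dimensional two-component medium: crossover law and a self-dual resistor network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let the plane be tiled by unit square cells, each either black, with conductivity $\sigma_1$, or white, with conductivity $\sigma_2\geqslant\sigma_1$. Unless stated otherwise, the cells are white independently with probability $p$. We put $\Delta=\sigma_2/\sigma_1$ and $r=\Delta^{-1/2}$, and measure conductivities in units of $\sqrt{\sigma_1\sigma_2}$, so that $\sigma_1=r$ and $\sigma_2=1/r$. The effective conductivity $x_\infty$ of this medium equals $1$ at $p=1/2$~\cite{Dykhne}. To discretize the medium, divide every cell into $m\times m$ pixels, and join the center of each pixel of conductivity $\sigma$ to the midpoints of its sides by four resistors of conductance $2\sigma$. Let $x_m$ be the effective conductivity of the resulting infinite \emph{star network}.

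The case $m=1$ is the correlated network studied by Tarasevich~\cite{Tarasevich}. The effective medium approximation (EMA)~\cite{Kirkpatrick} for it reads
\begin{equation}\label{eq:EMA}
(1-p)^2\frac{r-x}{r+x}+p^2\frac{1-rx}{1+rx}+2p(1-p)\frac{\sigma_{12}-x}{\sigma_{12}+x}=0,
\qquad \sigma_{12}=\frac{2r}{1+r^2},
\end{equation}
and has the threshold $1/\sqrt2$. The simulations in~\cite{Tarasevich} show that~\eqref{eq:EMA} describes independent resistors well and the star network poorly. Approximations adapted to site disorder were proposed in~\cite{BW}, and the bias of harmonic-mean bonds was studied perturbatively in~\cite{RN}. Here we treat the correlated network itself, without a mean-field assumption, and prove two statements.

Let $p_s\approx0.593$ be the site percolation threshold of the square lattice; it is proved that $1/2<p_s<0.68$~\cite{BE,Wierman}. We write $f\asymp g$ if $f/g$ lies between two positive constants that depend only on $p$.

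\medskip\noindent
\textbf{(I)} \emph{Let $1-p_s<p<p_s$. There are numbers $K(p)>0$ and $C(p)$ such that, for all $0<r\leqslant1$ and all $m=1,2,\dots,\infty$,}
\begin{equation}\label{eq:law}
\left|\,x_m-K(p)\tanh\!\left(\frac{4r}{\pi}\ln m\right)\right|\leqslant C(p)\,r .
\end{equation}
\emph{The function $(1-p)^2K(p)$ is nondecreasing, and}
\begin{equation}\label{eq:K}
K(p)K(1-p)=1,\qquad K(1/2)=1,\qquad \lim_{p\downarrow1-p_s}K(p)=0,\qquad \lim_{p\uparrow p_s}K(p)=\infty .
\end{equation}
\emph{Outside this interval, uniformly in $m$ and $r$,}
\begin{equation}\label{eq:outside}
x_m\asymp r\quad(p<1-p_s),\qquad x_m\asymp1/r\quad(p>p_s).
\end{equation}

\medskip
The order of the error in~\eqref{eq:law} cannot be improved, since $x_1\geqslant r$. For the continuous medium ($m=\infty$), the three orders of magnitude $r$, $1$ and $1/r$ are known from Sheng and Kohn~\cite{SK} and Kozlov~\cite{Kozlov}. Berlyand and Golden~\cite{BG} asserted that $x_\infty=1+O(r)$ throughout $(1-p_s,p_s)$. Statement (I) corrects this: $K$ is strictly increasing, so their formula holds only at $p=1/2$.

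According to~\eqref{eq:law}, the star network needs a grid that is exponentially fine in $\sqrt\Delta$. The following network needs only two nodes per cell. Place nodes at $(\frac14,\frac14)+\mathbb Z^2$ and $(\frac34,\frac34)+\mathbb Z^2$, and join those that differ by $(\pm\frac12,\pm\frac12)$. The midpoint of a bond is then the center of a cell, the midpoint of a side, or a grid vertex. \emph{Give each bond the geometric mean of the conductivities of the one, two or four cells that touch its midpoint.} Let $Z$ be the conductivity tensor of this network. Let $X_m$ and $X_\infty$ be those of the star network and of the medium. For a coloring $\omega$, let $\omega^\dagger$ be obtained by a quarter turn and an exchange of the colors.

\medskip\noindent
\textbf{(II)} \emph{There is an absolute constant $C_0$ such that, for every stationary ergodic coloring and every contrast,}
\begin{equation}\label{eq:Z}
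Z[\omega^\dagger]=Z[\omega]^{-1},\qquad C_0^{-1}X_\infty\leqslant Z\leqslant C_0X_\infty .
\end{equation}
\emph{In particular, Dykhne's value $Z=I$ is reproduced exactly whenever $\omega^\dagger$ and $\omega$ have the same law. For independent cells,}
\begin{equation}\label{eq:Zas}
\frac{Z}{x_\infty}=I+O(r)\quad(r\to0,\ 1-p_s<p<p_s),\qquad
\frac{Z}{x_\infty}=I+O(|\ln r|^3)\quad(r\to1).
\end{equation}

\medskip
Correlated colorings and, after a random shift, all periodic patterns are covered by~\eqref{eq:Z}. The ingredients of this network are not new. A corner contact has conductance close to $\sqrt{\sigma_1\sigma_2}$~\cite{Keller87}, network analogues that allow for such contacts go back to~\cite{FG}, and rotated grids are used in~\cite{Willot}. What we add is a proof that one local rule combines exact duality with these error bounds.

\bigskip
The derivation uses two groups of standard facts. The first is the variational description of a conductivity tensor $X$~\cite{JKO,Biskup}. Let $\kappa$ be the conductance of a bond, $\delta U$ the potential drop along it, and $\langle\cdot\rangle$ the expected sum per cell. Then
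\begin{equation}\label{eq:var}
\xi\cdot X\xi=\min_U\langle\kappa\,(\delta U)^2\rangle,\qquad
j\cdot X^{-1}j=\min_J\langle J^2/\kappa\rangle,\qquad
\langle J\,\delta U\rangle=\xi\cdot j .
\end{equation}
Here $U$ is any potential with stationary square-integrable increments and mean gradient $\xi$, and $J$ is any stationary square-integrable divergence-free current with mean $j$. In a planar network, $J$ consists of the differences of a stream function on the faces, whose mean gradient is $j$ turned by a right angle. The same statements hold for the medium, with integrals in place of sums.

The second group concerns percolation~\cite{Russo,Kesten}. A \emph{cluster} consists of cells of one color connected through sides, and a \emph{$*$-cluster} of cells of one color connected through sides or corners. Their thresholds are $p_s$ and $1-p_s$. Below the respective threshold their sizes have exponential tails, and at the threshold they are almost surely finite. Every finite black cluster is surrounded by a $*$-connected circuit of white cells that touch it.

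Let us introduce an auxiliary planar network. A grid vertex is a \emph{contact} if the four cells around it alternate in color, and \emph{ordinary} otherwise. The network has one node per cell. Cells with a common side are joined by a \emph{side bond}, of conductance $a$ if both are white (a \emph{white bond}) and of conductance $b$ otherwise. The two white cells at each contact are joined by a \emph{diagonal} of conductance $g$. Its conductivity tensor $Y(a,b,g)$ is nondecreasing in each argument and homogeneous of degree one. Put
\[
\lambda=4r/\pi,\qquad t=\tanh(\lambda\ln m).
\]
We first show that, for every stationary ergodic coloring and with absolute constants $c,C>0$,
\begin{equation}\label{eq:comp}
Y\bigl(c/r,\;cr,\;(t-Cr)_+\bigr)\leqslant X_m\leqslant Y\bigl(C/r,\;Cr,\;t+Cr\bigr).
\end{equation}
The values of $c$ and $C$ may change from line to line.

Both bounds come from one trial function $F$, used either as a potential or as a stream function. A pixel of side $h=1/m$ and conductivity $\sigma$ dissipates, in these two cases,
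\[
\sigma\cdot2\sum_{\text{4 sides}}\bigl(F(\text{midpoint})-F(\text{center})\bigr)^2
\quad\text{or}\quad
\sigma^{-1}\cdot\frac12\sum_{\text{4 sides}}\bigl(F(\text{end})-F(\text{other end})\bigr)^2 .
\]
Call the first factor the weight of the pixel, and denote the second by $Q(F)$. In both cases $Q(F)=h^2|\nabla F|^2$ for affine $F$, and $Q(F)$ is at most $8$ times the squared oscillation of $F$ on the pixel. Cells of weight $1/r$ will be called \emph{strong}, and cells of weight $r$ \emph{weak}. Thus white is strong for potentials and black is strong for stream functions. A side is strong if it borders a strong cell, and weak otherwise. Put $\tau=t$ for potentials, $\tau=1/t$ for stream functions, and $T=\max(1,\tau)$.

Suppose that one number is given at each ordinary vertex, and two numbers $F_\pm$ at each contact $z$, one for each strong cell there. Put $d_z=F_+-F_-$. A side that ends at a contact borders exactly one strong cell, so every side $e$ has two well-defined end values. Let $d_e$ be their difference. We construct $F$, with the same mean gradient as these data, whose dissipation per cell is at most
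\begin{equation}\label{eq:interp}
(\tau+CrT^2)\langle d_z^2\rangle+\frac Cr\langle d_e^2\rangle_{\text{strong}}+Cr\langle d_e^2\rangle_{\text{weak}} .
\end{equation}
For stream functions with $m=1$ we shall need only $d_z\equiv0$, and the first term is then omitted.

Surround every vertex by a disk of radius $1/4$. In the disk of an ordinary vertex, let $F$ equal the given number. In the disk of a contact, in polar coordinates, let
\[
F=\frac{F_++F_-}{2}+\frac{d_z}{2}\,f\,\chi(\theta).
\]
Here $\chi=\pm1$ in the two strong quadrants, and $\chi$ is continuous and linear in $\theta$ in the weak ones. The radial factor depends on $s=\max\{0,\ln(4m\rho)\}\in[0,\ln m]$:
\[
f=\frac{\cosh\lambda s}{\cosh(\lambda\ln m)}\quad\text{for potentials},\qquad
f=\frac{\sinh\lambda s}{\sinh(\lambda\ln m)}\quad\text{for stream functions}.
\]
For $m=\infty$ take $s=\ln4\rho$ and $f=e^{\lambda s}$, which is Keller's corner profile~\cite{Keller87}. On the middle half of every side, let $F$ be linear. Extend it to the rest of each cell, the part outside the disks, by the largest extension with the same Lipschitz constant as on the boundary of that part. The construction is local, so it preserves stationarity of the increments and the mean gradient.

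Since $f''=\lambda^2f$, integration by parts gives $\int(f'^2+\lambda^2f^2)\,ds=\lambda\tau$. In the weak quadrants $|\chi'|=4/\pi$. Hence the weighted integral of $|\nabla F|^2$ over the annulus $h/4<\rho<1/4$ is
\begin{equation}\label{eq:annulus}
\frac{d_z^2}{4}\left[\frac\pi r\int(f'^2+\lambda^2f^2)\,ds+\frac{\pi r}{3}\int f'^2\,ds\right]\leqslant\tau\left(1+\frac{r^2}{3}\right)d_z^2 .
\end{equation}
Let $\beta=r$ in a strong cell and $\beta=1$ in a weak one, so that the weight times $\beta^2$ is always $r$. From $0\leqslant f\leqslant1$ and $|f'|\leqslant\lambda\tau$ we get, in each quadrant of the annulus,
\begin{equation}\label{eq:der}
|\nabla^kF|\leqslant C\beta T|d_z|\rho^{-k},\qquad k=1,2 .
\end{equation}
For a cell put $\Lambda=\sum|d_e|+\beta T\sum|d_z|$, summing over its sides and contacts. At distance at least $1/10$ from the contacts, $|\nabla F|\leqslant C\Lambda$ in this cell. Together with~\eqref{eq:annulus}, this proves~\eqref{eq:interp} for $m=\infty$. For finite $m$ there are three kinds of pixels.
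\begin{enumerate}
\item Pixels with a corner at a contact. A cell has at most four of them. On each, the oscillation of $F$ is at most $C\Lambda$; in a strong cell this holds because $s\leqslant\ln(4\sqrt2)$ on the pixel, so that $f$ varies by at most $CrT$. Thus $Q(F)\leqslant C\Lambda^2$.
\item Other pixels contained in the disk of a contact, at distance $\rho\geqslant h$ from it. Comparing $F$ with its tangent plane and using~\eqref{eq:der}, we get
\[
\Bigl|Q(F)-\int_{\text{pixel}}|\nabla F|^2\Bigr|\leqslant C\beta^2T^2d_z^2\,(h/\rho)^3 .
\]
The sum of $(h/\rho)^3$ over these pixels is bounded independently of $m$. They therefore dissipate at most~\eqref{eq:annulus} plus $CrT^2d_z^2$.
\item The remaining pixels. Their distance from every contact is at least $\max(h,\frac14-\sqrt2h)\geqslant\frac1{10}$. Hence $Q(F)\leqslant Ch^2\Lambda^2$, and a cell has at most $h^{-2}$ of them.
\end{enumerate}
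Multiplying by the weights and summing, we obtain~\eqref{eq:interp}.

Now let $U$ be a potential on the auxiliary network. Let $\bar U_z$ be its average over the white cells at the vertex $z$, or over all four cells if none is white. As data take $\bar U_z$ at ordinary vertices and the two white potentials at contacts. At an ordinary vertex, the white cells are connected by white bonds around that vertex. So for a strong side, $|d_e|$ is bounded by a sum of $|\delta U|$ over the white bonds around its two ends. For a weak side the same holds with all side bonds around its ends. Since $\tau=t$ and $T=1$, estimate~\eqref{eq:interp} gives the upper bound in~\eqref{eq:comp}.

The auxiliary network has one face at each ordinary vertex and two triangular faces at each contact, one for each black cell. Its stream functions are therefore exactly data of the above kind, with black strong, and $d_e$, $d_z$ are the currents in its bonds. The weak sides are those crossed by white bonds. If $t>Cr$, then $\tau+CrT^2=(t+Cr)/t^2\leqslant1/(t-Cr)$; otherwise we use only currents with $d_z=0$. Thus~\eqref{eq:interp} is at most the dissipation in the network with conductances $c/r$, $cr$, $(t-Cr)_+$. The second principle in~\eqref{eq:var} gives the lower bound in~\eqref{eq:comp}.

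\bigskip
Let us return to independent cells; constants may now depend on $p$. By the symmetry of the square, $Y=yI$. Three simple trial fields give
\begin{equation}\label{eq:trial}
y\leqslant C(b+g)\quad(p<p_s),\qquad y\leqslant Cb\quad(p<1-p_s),\qquad y\geqslant ca\quad(p>p_s).
\end{equation}
For the first, let $U$ be the abscissa of the cell if it is black, and the least abscissa in its cluster if it is white. This potential differs from the abscissa by a stationary function with exponential tails, and it has no drop on white bonds. For the second, use white $*$-clusters, so that there is no drop on the diagonals either. For the third, let the stream function at a vertex be the least abscissa in the black $*$-cluster that touches the vertex, or the abscissa of the vertex if there is none. Then only white bonds carry current. Since $r\leqslant x_m\leqslant1/r$, relations~\eqref{eq:outside} follow from~\eqref{eq:comp} and~\eqref{eq:trial}.

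For $1-p_s<p<p_s$ we need a sharper estimate: there are finite $K,M\geqslant0$, depending only on $p$, such that
\begin{equation}\label{eq:y}
Kg-Mg^2/a\leqslant y(a,b,g)\leqslant Kg+Mb\qquad(a,b>0,\ g\geqslant0).
\end{equation}
The difficulty is that the clusters are of unbounded size, and the field could concentrate near the large ones. The following argument excludes this.

Take $\varepsilon\in\{1,\frac12,\frac14,\dots\}$ and $(a,b,g)=(1/\varepsilon,\varepsilon,1)$. Let $U$ and $J=\kappa\,\delta U$ be the actual potential and current for a unit horizontal mean gradient. Put $w=|J|$ on white bonds and $w=|\delta U|$ on all other bonds. We write $w_e$ for side bonds and $w_z$ for diagonals, with $w_z=0$ at ordinary vertices. By~\eqref{eq:trial},
\begin{equation}\label{eq:yeps}
y_\varepsilon:=y(1/\varepsilon,\varepsilon,1)=\langle w_z^2\rangle+\varepsilon M_\varepsilon\leqslant C,
\qquad M_\varepsilon:=\langle w_e^2\rangle .
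\end{equation}
We show in three steps that $M_\varepsilon$ is bounded uniformly in $\varepsilon$.

First, we bound $w_e$ pointwise. With a white bond $e$ associate its white cluster, and with any other side bond the cluster of its black end or ends. Let $D_e$ be the diameter of that cluster, rounded up, plus $4$. Both colors are subcritical, so $\mathbb P(D_e\geqslant n)\leqslant Ce^{-\gamma n}$ for some $\gamma>0$. We claim that
\begin{equation}\label{eq:point}
w_e\leqslant\sum_zw_z+\varepsilon\sum_{e'}w_{e'},
\end{equation}
where the sums run over the bonds within distance $D_e$ of $e$.

If $e$ is a white bond carrying current, consider the cells of its cluster whose potential is at least that of the higher end of $e$. All currents between this set and the rest of the cluster have the same direction, and $J_e$ is one of them. By Kirchhoff's law, $|J_e|$ is at most the sum of $|J|$ over the bonds leaving the cluster. These are diagonals, where $|J|=w$, and non-white side bonds, where $|J|=\varepsilon w$.

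If $e$ is not a white bond, take the white circuit around its black cluster. A corner step of the circuit is either a diagonal or can be replaced by two white bonds. This gives a closed path in the planar network, with both ends of $e$ inside it or on it. By the maximum principle, $w_e$ is at most the sum of $|\delta U|$ over the bonds of the path. As $|\delta U|=\varepsilon w$ on white bonds, \eqref{eq:point} follows.

Second, we decouple the field from the cluster size by resampling, a device familiar from~\cite{GO}. Let $\mathcal A$ be either of the events $\{D_e=n\}$ and $\{D_e>n\}$, with $n\geqslant4$. It depends only on the cells within distance $2n$ of $e$. For any side bond or diagonal within that distance,
\begin{equation}\label{eq:resample}
\mathbb E[w^2;\mathcal A]\leqslant C\varepsilon^{-7}n^2e^{-\gamma n}.
\end{equation}
To see this, recolor those cells independently and mark the new quantities by a tilde. Let $\mathcal L$ be the nonnegative Kirchhoff operator and $\ell$ the abscissa. For $\nu>0$ put $U_\nu=\ell+\varphi$, where $\varphi$ is the unique bounded solution of $\nu\varphi+\mathcal L(\ell+\varphi)=0$. The increments of $U_\nu$ tend to those of $U$ in mean square as $\nu\to0$~\cite{Kunnemann,GO}. The difference $V=U_\nu-\tilde U_\nu$ solves
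\[
(\nu+\mathcal L)V=(\tilde{\mathcal L}-\mathcal L)\tilde U_\nu .
\]
The right-hand side has finite support, so $V$ is square summable. Multiply by $V$ and sum. Side conductances are at least $\varepsilon$, all conductances are at most $1/\varepsilon$, and a diagonal drop is a sum of two side drops. The Cauchy--Schwarz inequality then gives
\[
\sum_{\text{side bonds}}(\delta V)^2\leqslant C\varepsilon^{-4}{\sum}'(\delta\tilde U_\nu)^2,
\]
where $\sum'$ runs over the side bonds within distance $3n$ of $e$. Letting $\nu\to0$ and using $w\leqslant|\delta U|/\varepsilon$, we get $w^2\leqslant C\varepsilon^{-6}\sum'(\delta\tilde U)^2$. The last sum is independent of $\mathcal A$, and its mean is at most $Cn^2/\varepsilon$ by~\eqref{eq:yeps}. This proves~\eqref{eq:resample}.

Third, we combine the two estimates. Take $N=\lceil C\ln(2/\varepsilon)\rceil$ with $C$ large, so that~\eqref{eq:resample} bounds $\mathbb E[w_e^2;D_e>N]$ by a constant. On $\{D_e\leqslant N\}$, square~\eqref{eq:point}. Its second sum contributes at most $CN^4\varepsilon^2M_\varepsilon\leqslant CN^4\varepsilon\leqslant C$. Hence
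\begin{equation}\label{eq:boot}
M_\varepsilon\leqslant C+C\sum_{n\leqslant N}n^4\max_{e,z}\mathbb E[w_z^2;D_e=n],
\end{equation}
with $z$ within distance $n$ of $e$. Each expectation is bounded by~\eqref{eq:yeps}, which gives the preliminary estimate $M_\varepsilon\leqslant CN^5\leqslant C\varepsilon^{-1/2}$.

Let $\hat\kappa$ and $\hat U$ correspond to $\varepsilon/2$, and put $W=\hat U-U$. Since $W$ has zero mean gradient, \eqref{eq:var} gives $\langle\hat\kappa(\delta W)^2\rangle=\langle(\kappa-\hat\kappa)\,\delta U\,\delta W\rangle$. The quantity $(\kappa-\hat\kappa)^2/\hat\kappa$ equals $\kappa/2$ on side bonds and $0$ on diagonals. Therefore
\[
\langle\hat\kappa(\delta W)^2\rangle\leqslant\varepsilon M_\varepsilon/2\leqslant C\varepsilon^{1/2}.
\]
Summing the root-mean-square differences as a geometric series, we find, for dyadic $\varepsilon\leqslant\eta\leqslant1$,
\begin{equation}\label{eq:cauchy}
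\mathbb E\bigl(w_z(\varepsilon)-w_z(\eta)\bigr)^2\leqslant C\eta^{1/2}.
\end{equation}
Given $n$, choose a dyadic $\eta\leqslant1$ within a factor $2$ of $e^{-\gamma n/8}$. If $\varepsilon\geqslant\eta$, apply~\eqref{eq:resample} directly. If $\varepsilon<\eta$, apply it with $\eta$ in place of $\varepsilon$ and use~\eqref{eq:cauchy}. In both cases $\mathbb E[w_z^2;D_e=n]\leqslant Cn^2e^{-\gamma n/16}$. Substitution into~\eqref{eq:boot} yields $M_\varepsilon\leqslant M$, with $M$ independent of $\varepsilon$.

Now use $U$ and $J$ as trial fields in the network with arbitrary positive $a,b,g$. The mean of $J$ has magnitude $y_\varepsilon$, so
\[
y\leqslant g\langle w_z^2\rangle+(a\varepsilon^2+b)M,\qquad
\frac{y_\varepsilon^2}{y}\leqslant\frac{\langle w_z^2\rangle}{g}+\Bigl(\frac1a+\frac{\varepsilon^2}{b}\Bigr)M .
\]
Let $\varepsilon\to0$ along a subsequence on which $y_\varepsilon$ converges, and call the limit $K$. By~\eqref{eq:yeps}, $\langle w_z^2\rangle\to K$ as well. We obtain $y\leqslant Kg+Mb$ and $y\geqslant K^2g/(K+Mg/a)\geqslant Kg-Mg^2/a$. The case $g=0$ follows by monotonicity. This proves~\eqref{eq:y}, which also shows that $y_\varepsilon\to K$ along the whole sequence. Inserting~\eqref{eq:y} into~\eqref{eq:comp} gives the crossover law~\eqref{eq:law}.

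\bigskip
Let us establish the properties of $K$. The medium obeys the Keller--Dykhne relation~\cite{Keller64,Dykhne,JKO}
\begin{equation}\label{eq:KD}
X_\infty[\omega^\dagger]=X_\infty[\omega]^{-1}.
\end{equation}
Thus $x_\infty(p)\,x_\infty(1-p)=1$. Letting $r\to0$, we get $K(p)K(1-p)=1$; in particular, $K>0$ and $K(1/2)=1$.

Let $p<p'$ both lie in $(1-p_s,p_s)$. Obtain the coloring for $p'$ from that for $p$ by leaving each black cell black independently with probability $\vartheta=(1-p')/(1-p)$. Primes will refer to the new coloring, at the same $\varepsilon$. By~\eqref{eq:var}, $y_\varepsilon=\langle J\,\delta U'\rangle$, where the sum is over the bonds of the old network.

On a side bond, $|J\,\delta U'|\leqslant\varepsilon ww'$. If a contact is destroyed, its two white cells become joined by two white bonds, and $|\delta U'|$ is at most $\varepsilon$ times the sum of their $w'$. Since $M_\varepsilon$ and $M_\varepsilon'$ are bounded, all these terms contribute $O(\varepsilon)$. Given the old coloring, a contact survives with probability $\vartheta^2$. The Cauchy--Schwarz inequality on the surviving diagonals therefore gives
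\[
y_\varepsilon\leqslant\vartheta\sqrt{y_\varepsilon y'_\varepsilon}+O(\varepsilon).
\]
In the limit, $K(p)\leqslant\vartheta^2K(p')$, so $(1-p)^2K(p)$ is nondecreasing. In particular,
\begin{equation}\label{eq:Kbounds}
K(p)\geqslant\frac{1}{4(1-p)^2}\quad(p\geqslant1/2),\qquad K(p)\leqslant4p^2\quad(p\leqslant1/2).
\end{equation}

For the limits in~\eqref{eq:K}, let $\pi_n(p)$ be the probability that a given cell lies in a white $*$-cluster of more than $n$ cells. Modify the first trial potential of~\eqref{eq:trial}: on each white $*$-cluster of at most $n$ cells, use the least abscissa of the whole $*$-cluster. Only diagonals in larger $*$-clusters now have a drop. By the Cauchy--Schwarz inequality,
\[
y_\varepsilon\leqslant C_n\varepsilon+C\pi_n(p)^{1/2}.
\]
The constants are uniform in $p\leqslant1/2$, because the fourth moment of the white cluster size is bounded there. Hence $K(p)\leqslant C\pi_n(p)^{1/2}$. The function $\pi_n$ is a polynomial, and $\pi_n(1-p_s)\to0$ as $n\to\infty$. So $K\to0$ as $p\downarrow1-p_s$, and by duality $K\to\infty$ as $p\uparrow p_s$. Statement (I) is proved.

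\bigskip
We turn to the network of statement (II), again for an arbitrary stationary ergodic coloring. Let $R$ be the quarter turn about a grid vertex that undoes the turn in $\omega^\dagger$. By the stream-function form of~\eqref{eq:var}, the dual network, with reciprocal conductances, has the tensor $RZ[\omega]^{-1}R^{\mathsf T}$. Its nodes are $(\frac14,\frac34)+\mathbb Z^2$ and $(\frac34,\frac14)+\mathbb Z^2$, which are the images of the original nodes under $R$. A bond and its dual have the same midpoint, and taking the reciprocal of a geometric mean amounts to exchanging the colors. The dual network is thus the network of $\omega^\dagger$ turned by $R$, whose tensor is $RZ[\omega^\dagger]R^{\mathsf T}$. This gives the identity in~\eqref{eq:Z}.

Next we show that, with an absolute constant,
\begin{equation}\label{eq:ZY}
Z\leqslant Y(C/r,\,Cr,\,1).
\end{equation}
Take a potential $U$ on the auxiliary network. Give both nodes of a white cell the potential of that cell. Give a node of a black cell the value $\bar U_z$, where $z$ is the grid vertex nearest to it. Each node has one bond inside its own cell, and its other three bonds lead into the other three cells at its nearest vertex.

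Bonds inside white cells dissipate nothing, and a bond across a side between two white cells dissipates $(\delta U)^2/r$. A bond whose midpoint touches only black cells has conductance $r$, and its drop is bounded by a sum of boundedly many nearby $|\delta U|$. Assign each remaining bond to a vertex: a bond through a vertex to that vertex, and a bond across a black--white side to the vertex nearest to its black end. Both ends of a bond assigned to $z$ have potential equal either to $\bar U_z$ or to that of a white cell at $z$.

If $z$ is ordinary, these bonds dissipate at most $C/r$ times the sum of $(\delta U)^2$ over the white bonds around $z$. If $z$ is a contact with diagonal drop $d_z$, they all have conductance $1$, and the two nodes nearest to $z$ lie in cells of the same color. When that color is white, there is one bond, with drop $d_z$. When it is black, there are four bonds with drop $\pm d_z/2$ and one with no drop. In either case the dissipation is $d_z^2$, and~\eqref{eq:ZY} follows.

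A diagonal drop is the sum of two drops on non-white side bonds, so $Y(a,b,g+g')\leqslant Y(a,b+Cg',g)$. Using this, homogeneity, and~\eqref{eq:comp} with $m=\infty$, we get
\[
Z\leqslant Y\bigl(C/r,\;C'r,\;(1-Cr)_+\bigr)\leqslant C_0\,Y\bigl(c/r,\;cr,\;(1-Cr)_+\bigr)\leqslant C_0X_\infty .
\]
Apply this inequality to $\omega^\dagger$ and invert both sides. The two duality relations give $Z\geqslant C_0^{-1}X_\infty$, which completes~\eqref{eq:Z}.

For independent cells with $1-p_s<p<p_s$, estimates~\eqref{eq:ZY} and~\eqref{eq:y} give $Z(p)\leqslant(K(p)+Cr)I$. Then
\[
Z(p)=Z(1-p)^{-1}\geqslant\bigl(K(1-p)+Cr\bigr)^{-1}I\geqslant\bigl(K(p)-C'r\bigr)I .
\]
Together with~\eqref{eq:law} for $m=\infty$, this proves the first relation in~\eqref{eq:Zas}. Near $r=1$ the weak-contrast series converge, so $\ln Z$ and $\ln x_\infty$ are analytic in $\zeta=\ln(1/r)$. Exchanging the colors is equivalent to $\zeta\mapsto-\zeta$, and the law of the coloring is invariant under a quarter turn. By duality, both functions are therefore odd in $\zeta$. The linear term of each is the mean logarithm of the local conductivity, which is $(2p-1)\zeta$ for a cell and for every kind of bond. Their difference is thus $O(\zeta^3)$, and statement (II) is proved.

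The same network suggests a replacement for~\eqref{eq:EMA}. At a vertex with three cells of one color, give the bond the conductivity of that color instead of the geometric mean. All of (II), except the weak-contrast relation, remains valid with the same proof. Only the conductances $r$, $1$ and $1/r$ now occur, and the fraction of bonds with conductance $1/r$ is $P(p)=(p+2p^2+4p^3-3p^4)/4$. The EMA again leads to a cubic equation,
\begin{equation}\label{eq:newEMA}
P(1-p)\frac{r-x}{r+x}+P(p)\frac{1-rx}{1+rx}+\bigl[1-P(p)-P(1-p)\bigr]\frac{1-x}{1+x}=0 .
\end{equation}
It is invariant under $p\mapsto1-p$, $x\mapsto1/x$, so it gives $x=1$ at $p=1/2$. As $r\to0$, its solution tends to $[1-2P(1-p)]/[1-2P(p)]$ for $1-p_*<p<p_*$, where $P(p_*)=1/2$, that is, $p_*\approx0.64$. Unlike~\eqref{eq:EMA}, it thus has two thresholds, as the medium does. It remains an approximation, and we claim no error bound for it.

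\bigskip
The results separate two errors in the passage from the medium to equation~\eqref{eq:EMA}. The first is the neglect of correlations. Replacing $1/r$ by $\infty$ and the other two conductances by $2r$ shows that the solution of~\eqref{eq:EMA} satisfies $r\leqslant x_{\text{EMA}}\leqslant2r/(1-2p^2)$ for $p<1/\sqrt2$. By~\eqref{eq:outside},
\[
x_1/x_{\text{EMA}}\asymp\Delta\qquad\text{for }p_s<p<1/\sqrt2,
\]
and this interval is not empty. The discrepancy observed numerically in~\cite{Tarasevich} is thereby proved, and it is of the order of the full contrast.

The second error lies in the star network itself, so no better theory of that network can remove it. By~\eqref{eq:law}, $x_\infty/x_1\asymp\sqrt\Delta$ for $1-p_s<p<p_s$. Under refinement, $x_m$ grows at first only as $K(p)(4r/\pi)\ln m$; the same term $(4/\pi)\ln m$ appears in the corner-to-corner resistance of a square grid~\cite{EW}. At $p=1/2$ and high contrast, the least $m$ that recovers half of Dykhne's value satisfies
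\[
m\asymp3^{\pi\sqrt\Delta/8}.
\]
For the value $r=2^{-7}$ used in~\cite{Tarasevich}, the right-hand side is about $10^{24}$. This quantifies the difficulty with mesh refinement noted in~\cite{Helsing}. The self-dual network gives Dykhne's value exactly, without any refinement.

We have not evaluated the constants $C(p)$ and $C_0$, and statement (I) does not cover the two thresholds themselves. Nor have we found $K(p)$ in closed form for $p\ne1/2$. The bounds~\eqref{eq:Kbounds} suffice, however, to rule out the plateau $K\equiv1$ asserted in~\cite{BG}.

\end{document}
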